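\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Ergodicity of Voter Models with Boundary Nucleation\\ at Every Positive Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove the conjecture of Mohylevskyy, Newman and Ravishankar that the one-dimensional $q$-color voter model with bulk and boundary nucleation is ergodic for every $q$ whenever bulk nucleation has positive probability. Convergence is exponential, with an explicit rate and a prefactor linear in the number of observed sites. We also treat the remaining case, in which there is no bulk nucleation. For $q\geq3$, boundary nucleation alone drives all translation invariant initial distributions that give no mass to constant configurations to one and the same limit. The proofs rest on a dual process of charges modulo $q$ that split at branching points and add when they meet.
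\end{abstract}

\section{Introduction}
In this paper we determine exactly when the noisy voter models introduced by Mohylevskyy, Newman and Ravishankar \cite{MNR} are ergodic. Each site of $\mathbb{Z}$ carries one of $q$ colors, and all sites are updated at once. With probability $1-\delta$ a site copies a randomly chosen neighbor. With probability $\delta\epsilon$ it takes a uniformly random color (bulk nucleation). Otherwise it consults both neighbors, copying them if they agree and taking a uniformly random color if they do not (boundary nucleation). The family contains the noisy voter model and discrete time stochastic Potts models.

The ancestry of a color is a system of coalescing random walks that branch and die. It is shown in \cite{MNR} that this system has a percolation threshold $\epsilon_c(\delta)>0$, and that the colors are ergodic for $\epsilon$ above some $\epsilon_c'(\delta)<\epsilon_c(\delta)$ which depends on $q$. That paper also obtains ergodicity for $\epsilon>(q-2)/(2q-2)$, and for all $\epsilon>0$ when $q=2$ or $q=\infty$. It conjectures ergodicity for all $2<q<\infty$ and $\delta,\epsilon>0$. To our knowledge the conjecture has remained open. Positive noise is not by itself a sufficient reason for ergodicity, even in one dimension \cite{Gacs}. Recent general results concern automata with a Bernoulli invariant measure \cite{MT} and a class of two-state systems \cite{GM}.

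We prove the conjecture. Constant configurations are fixed when $\delta\epsilon=0$, so for finite $q$ the model is ergodic if and only if $\delta\epsilon>0$. We bound the distance from equilibrium on a set $A$ at time $n$ by $C|A|(1-\delta\epsilon)^n$, and we show that the invariant distribution is analytic in the parameters, in particular across the percolation threshold. For $q\geq3$ we prove that memory is lost even at $\epsilon=0$, provided that long constant stretches are unlikely in the initial row.

The diffusive scaling limit of the model was constructed from the Brownian net with killing by Newman, Ravishankar and Schertzer \cite{NRS}. An extension of the ergodic results to the continuum was anticipated in \cite{MNR}. Our basic estimate survives the scaling and gives such an extension (Corollary 1).

Section 2 defines the model and states the theorems, and Section 3 proves them. In place of percolation we use duality with respect to the characters of $\mathbb{Z}_q=\mathbb{Z}/q\mathbb{Z}$. This method is classical for two-state systems \cite{Griffeath,HS}; see \cite{MST} for Fourier methods applied to noisy automata. The observation that makes it work here is that boundary nucleation acts on characters by a probability kernel. This is a $q$-color analogue of the duality for threshold voter models in \cite{CD}. For $\epsilon=0$ we follow the scheme used for two-state systems in \cite{BDD} and by Sturm and Swart \cite{SS}. In \cite{SS} convergence is derived under the hypothesis that the dual is not positive recurrent modulo translations. We prove this property for our model when $q\geq3$ and $\delta>0$ (Lemma 2). It agrees with a heuristic argument given in \cite{HHS} for related three-state models.

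\section{Main Results}
The model lives on the vertices $(y,n)\in\mathbb{Z}^2$ with $n\geq0$ and $y+n$ even. We call the vertex $(2x+n,n)$ site $x$ of row $n$. For $n\geq1$ its left and right parents $v_l$ and $v_r$ are then sites $x$ and $x+1$ of row $n-1$. For $\delta,\epsilon\in[0,1]$ put
\begin{equation*}
\alpha=\tfrac12(1-\delta),\qquad \beta=\delta(1-\epsilon),\qquad \rho=2\alpha+\beta=1-\delta\epsilon .
\end{equation*}
Each vertex $v$ carries a uniformly random color $Y(v)$ and an arrow variable $X(v)$, equal to $\nwarrow$, $\nearrow$, $\nwarrow\nearrow$, $\odot$ with probabilities $\alpha$, $\alpha$, $\beta$, $1-\rho$. These variables are independent of each other and of the colors in row $0$. The later rows are colored by the rule
\begin{equation*}
Z(v)=\begin{cases}
Z(v_l)&\text{if }X(v)=\ \nwarrow,\\
Z(v_r)&\text{if }X(v)=\ \nearrow,\\
Z(v_l)&\text{if }X(v)=\ \nwarrow\nearrow\text{ and }Z(v_l)=Z(v_r),\\
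Y(v)&\text{otherwise.}
\end{cases}
\end{equation*}
Let $Z_n=(Z_n(x))_{x\in\mathbb{Z}}$ be the coloring of row $n$, and let $P_z$ be the law of the process started from $Z_0=z$. When $q=\infty$ every $Y(v)$ is a new color, and $Z_n$ records only the partition of the sites by color.

The process is ergodic if it has a unique invariant distribution and converges to it from every initial distribution. For finite $A\subset\mathbb{Z}$ let
\begin{equation*}
d_n(A)=\sup_{z,z'}\ \sup_F\,|P_z(Z_n\in F)-P_{z'}(Z_n\in F)|,
\end{equation*}
where $F$ ranges over events that depend only on the sites in $A$. Our labeling shifts each row relative to the previous one. This has no effect on the results, since all limits below are translation invariant and all estimates are uniform under translations. The first theorem settles the conjecture of \cite{MNR}.

\begin{theorem}
For $2\leq q<\infty$ and all $\delta>0$, $\epsilon>0$, the $Z_n$ process is ergodic, and
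\begin{equation*}
d_n(A)\leq q^{|A|/2}(1-\delta\epsilon)^n .
\end{equation*}
\end{theorem}

The exponential dependence on $|A|$ can be removed, so that $N$ sites reach equilibrium in time $O(\log N)$.

\begin{theorem}
Let $\delta>0$ and $\epsilon>0$.

(a) If $q$ is a prime power or $q=\infty$, then $d_n(A)\leq1-(1-\rho^n)^{|A|}\leq|A|\rho^n$.

(b) For every $2\leq q<\infty$ there is $C=C(q,\delta,\epsilon)$ such that $d_n(A)\leq C|A|\rho^n$ for all $A$ and $n$. If $q\geq3$ and $\epsilon<1$, this holds with some $\rho'<\rho$ in place of $\rho$.
\end{theorem}

For finite $q$, the rate $\rho$ is exact precisely when $q=2$ or $\epsilon=1$. In these cases the process is a noisy voter model, and two different constant initial rows give $d_n(\{0\})=\rho^n$. The first bound in (a) is also the best possible one in terms of $|A|$, $\rho$ and $n$: the same two initial rows attain it in the limit $q\to\infty$ when $\epsilon=1$ and the points of $A$ are more than $n$ apart.

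We write $\mu=\mu_{\delta,\epsilon}$ for the invariant distribution.

\begin{theorem}
Let $2\leq q<\infty$. The distribution $\mu_{\delta,\epsilon}$ is invariant under translations and color permutations, and the probability of each cylinder event is real analytic in $(\delta,\epsilon)\in(0,1]^2$. If $F$ and $F'$ depend on finite sets $A$ and $A'$ at distance $n$, then
\begin{equation*}
|\mu(F\cap F')-\mu(F)\mu(F')|\leq2C(|A|+|A'|)\rho^n .
\end{equation*}
As $\epsilon\downarrow0$, $\mu_{\delta,\epsilon}$ converges weakly to a distribution $\nu_\delta$.
\end{theorem}

The limit $\nu_\delta$ governs the model without bulk nucleation.

\begin{theorem}
Let $3\leq q<\infty$, $\delta>0$ and $\epsilon=0$. If
\begin{equation}\label{initial}
\lim_{L\to\infty}\ \sup_x P(Z_0\text{ is constant on }[x,x+L])=0,
\end{equation}
then $Z_n$ converges in distribution to $\nu_\delta$. The invariant distributions that are also translation invariant are exactly the mixtures of $\nu_\delta$ and the point masses at the $q$ constant configurations.
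\end{theorem}

For example, from any nonconstant periodic row the density of each color tends to $1/q$, however unbalanced the row is. Theorem 4 is false for $q=2$, where the process at $\epsilon=0$ is the voter model and preserves densities.

We leave two questions open. One is whether Theorem 2(a) holds for all $q$. The other is whether $\nu_\delta$ gives positive mass to nonconstant configurations for all $q\geq3$ and $\delta>0$. The final Remark shows that it does when $q$ is large and $\delta$ is close to $1$.

\section{Proofs}
We first note that $d_n(A)\to0$ for all $A$ implies ergodicity. By the Markov property, the laws on $A$ at any two times $\geq n$, from any two initial distributions, are within total variation distance $d_n(A)$. They therefore have a common limit, which is within $d_n(A)$ of the law at time $n$. The limit is invariant because the update rule is local.

Except in the proof of Theorem 2(a), $q$ is finite and the colors are the elements of $\mathbb{Z}_q$. Put $\omega=e^{2\pi i/q}$. A \emph{charge configuration} is a finitely supported map $\xi:\mathbb{Z}\to\mathbb{Z}_q$. We write $|\xi|$ for the size of its support, $e_x$ for a unit charge at $x$, and
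\begin{equation*}
\langle\xi,z\rangle=\sum_x\xi(x)z(x),\qquad \chi_\xi(z)=\omega^{\langle\xi,z\rangle}.
\end{equation*}
A function $g$ of the colors in $A$ has an expansion $g=\sum_\xi\hat g(\xi)\chi_\xi$ over the $q^{|A|}$ configurations supported in $A$. By Parseval's identity, $\sum_\xi|\hat g(\xi)|^2\leq\max|g|^2$.

The \emph{dual chain} $\xi_n$ moves on charge configurations and an absorbing state $\dagger$, for which we set $\chi_\dagger=0$. Its time runs along the arrows, opposite to that of $Z_n$. In one step from $\xi$, each site $x$ of the support draws an independent arrow variable. If any of them draws $\odot$, the chain goes to $\dagger$. Otherwise let $J(x)$ be $\xi(x)$, $0$, or an independent uniform element of $\mathbb{Z}_q$, according as $x$ draws $\nwarrow$, $\nearrow$ or $\nwarrow\nearrow$. Let $J(x)=0$ off the support. Each site passes $J(x)$ to its left parent and the rest of its charge to its right parent, so the new state is
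\begin{equation}\label{step}
\xi'(x)=J(x)+\xi(x-1)-J(x-1).
\end{equation}
The zero configuration is absorbing. We write $P_\xi$ and $E_\xi$ for the chain started from $\xi$.

\begin{lemma}
For all $z$, $\xi$ and $n$, $\;E_z\,\chi_\xi(Z_n)=E_\xi\,\chi_{\xi_n}(z)$.
\end{lemma}

\textbf{Proof of Lemma 1:}
Let $k\neq0$, and suppose that the parents of $v$ have colors $a$ and $b$. Since $E\,\omega^{kY(v)}=0$, the conditional expectation of $\omega^{kZ(v)}$ is
\begin{equation}\label{key}
\alpha\omega^{ka}+\alpha\omega^{kb}+\beta\,1_{\{a=b\}}\,\omega^{kb}
=\alpha\omega^{ka}+\alpha\omega^{kb}+\frac{\beta}{q}\sum_{j\in\mathbb{Z}_q}\omega^{ja+(k-j)b}.
\end{equation}
Here we used $1_{\{a=b\}}=q^{-1}\sum_j\omega^{j(a-b)}$. The coefficients on the right are the probabilities of the moves of a charge $k$, and the missing mass $1-\rho$ is the probability of $\odot$. The colors in a row are independent given the previous row, so multiplying \eqref{key} over the support of $\xi$ proves the case $n=1$. The general case follows by induction and the Markov property. $\Box$
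\vspace{4mm}

\textbf{Proof of Theorem 1:}
From any nonzero charge configuration the dual chain jumps to $\dagger$ with probability at least $1-\rho$. Hence $P_\xi(\xi_n\notin\{0,\dagger\})\leq\rho^n$. The functions $\chi_0$ and $\chi_\dagger$ are constant, so Lemma 1 gives
\begin{equation*}
|E_z\,\chi_\xi(Z_n)-E_{z'}\,\chi_\xi(Z_n)|\leq2\rho^n .
\end{equation*}
If $F$ depends on $A$ and $g=1_F-\frac12$, then $\sum_\xi|\hat g(\xi)|\leq\frac12q^{|A|/2}$ by the Cauchy--Schwarz inequality. Thus $d_n(A)\leq q^{|A|/2}\rho^n$. $\Box$
\vspace{4mm}

\textbf{Remark:}
This proof does not use the geometry of $\mathbb{Z}$. A site may consult $m$ sites of any locally finite graph and nucleate unless all of them agree, because
\begin{equation*}
1_{\{a_1=\dots=a_m\}}\,\omega^{ka_1}=q^{1-m}\sum_{j_1+\dots+j_m=k}\omega^{j_1a_1+\dots+j_ma_m}.
\end{equation*}

We now pass to the continuum. Fix $b\geq0$, $\kappa>0$, points $y_1,\dots,y_k\in\mathbb{R}$ and a distribution $\lambda$ on the $q$ colors. Run the model with $\delta(1-\epsilon)=br$ and $\delta\epsilon=\kappa r^2$ from i.i.d.\ colors of law $\lambda$. For $t>0$ choose $k$ vertices whose images under $(y,n)\mapsto(ry,r^2n)$ converge to $(y_1,t),\dots,(y_k,t)$ as $r\to0$. Theorem 1.1(3) of \cite{NRS} states that the joint law of their colors converges to the law $\pi_t^\lambda$ of the colors of the continuum model at these points.

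For $t'\geq t$ and any $\lambda,\lambda'$, we may approximate $\pi_t^\lambda$ and $\pi_{t'}^{\lambda'}$ using rows of equal parity and the same space coordinates. Theorem 1 then shows that these two laws are within distance $q^{k/2}e^{-\kappa t}$, which gives the following.

\begin{corollary}
There is a law $\pi_\infty$, not depending on $\lambda$, such that $\pi_t^\lambda$ is within total variation distance $q^{k/2}e^{-\kappa t}$ of $\pi_\infty$ for all $t>0$.
\end{corollary}
\vspace{4mm}

\textbf{Proof of Theorem 2(a):}
Let $q$ be a prime power, and identify the colors with the field $\mathbb{F}_q$. Let $U(v)$ be $0$, $1$, or an independent uniform element of $\mathbb{F}_q$, according as $X(v)$ is $\nwarrow$, $\nearrow$ or $\nwarrow\nearrow$. Set $Z(v)=Y(v)$ if $X(v)=\odot$, and otherwise
\begin{equation*}
Z(v)=(1-U(v))Z(v_l)+U(v)Z(v_r).
\end{equation*}
At a double arrow this is the common color of the parents if they agree, and is uniform if they do not. So this construction has the right transition probabilities. Let $\mathcal{E}$ denote the collection of all the $X(v)$ and $U(v)$.

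We define vector spaces $W_s$ of finitely supported maps $\mathbb{Z}\to\mathbb{F}_q$, viewed as linear forms on row $n-s$. Let $W_0$ consist of the maps supported in $A$. For $s<n$ let $W_s'$ consist of those $\xi\in W_s$ that vanish at all the $\odot$ sites of row $n-s$. Put $W_{s+1}=L_sW_s'$, where the linear map $L_s$ sends $e_x$ to $(1-U(v))e_x+U(v)e_{x+1}$ and $v$ is site $x$ of row $n-s$.

If $\xi\in W_s'$, then $\langle\xi,Z_{n-s}\rangle=\langle L_s\xi,Z_{n-s-1}\rangle$. If $\xi\in W_s\setminus W_s'$, then $\langle\xi,Z_{n-s}\rangle$ is uniform given $\mathcal{E}$, since one of its terms is a nonzero multiple of a $Y(v)$ independent of the other terms. Suppose that $W_n=\{0\}$. Then, given $\mathcal{E}$, each $\langle\xi,Z_n\rangle$ with $\xi\in W_0$ is either uniform or identically zero, and which case occurs does not depend on $Z_0$. The laws of these linear forms determine the law of $Z_n$ on $A$, by Fourier inversion. Therefore
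\begin{equation*}
d_n(A)\leq P(W_n\neq\{0\}).
\end{equation*}

Condition on the variables in the rows after row $n-s$. They determine $W_s$; let $d$ be its dimension. Choose $d$ sites such that restriction to them is injective on $W_s$. Then $\dim W_{s+1}\leq\dim W_s'$, and $\dim W_s'$ is at most the number of these sites that are not $\odot$ sites of row $n-s$. That number is Binomial$(d,\rho)$. By induction $\dim W_n$ is stochastically dominated by a Binomial$(|A|,\rho^n)$ variable, which proves the bound.

For $q=\infty$, note that only finitely many vertices can influence $Z_n$ on $A$. For a large prime $p$, give distinct colors in $\mathbb{F}_p$ to the initial classes that meet these vertices. With probability $1-O(1/p)$ the relevant $Y(v)$ differ from each other and from these colors. On that event the partition of $A$ by color is the one produced by the $q=\infty$ rule. Letting $p\to\infty$ completes the proof. $\Box$
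\vspace{4mm}

\textbf{Proof of Theorem 2(b):}
Part (a) covers $q=2$. If $\epsilon=1$, each site has a single ancestral path, which reaches row $0$ with probability $\rho^n$, so $d_n(A)\leq|A|\rho^n$. Assume then that $q\geq3$ and $\epsilon<1$, so that $\beta>0$ and $0<\rho<1$. We use the seminorm $\|g\|=\sum_{\xi\neq0}|\hat g(\xi)|$. Any two values of $g$ differ by at most $2\|g\|$.

Let $F$ depend on $A$, and let $z$ and $z'$ differ only at site $0$. In row $t$ this site can influence only $\Lambda_t=\{-t,\dots,0\}$. Condition on all the $X(v)$ and $Y(v)$ outside this cone. The colors outside the cone are then fixed, and are the same for $z$ and $z'$. For $0\leq t\leq n$ let $f_t$ be the conditional probability of $\{Z_n\in F\}$, as a function of the colors of row $t$ in $\Lambda_t$. Then $0\leq f_t\leq1$ and $f_{t-1}=Q_tf_t$, where $Q_t$ is the one-step transition operator with sites $-t$ and $1$ of row $t-1$ frozen at their fixed colors. In \eqref{key} a frozen color only contributes a factor of modulus one. Hence $Q_t1=1$ and
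\begin{equation}\label{one}
\|Q_t\chi_\xi\|\leq\rho^{|\xi|}.
\end{equation}

Two steps contract by a factor strictly smaller than $\rho^2$. Define $\theta\in(0,\rho)$ by $\theta^2=\rho^2-\beta\rho(1-\rho)/q$. We claim that
\begin{equation}\label{two}
\|Q_{t-1}Q_tg\|\leq\theta^2\|g\|.
\end{equation}
It suffices to take $g=\chi_\xi$ with $\xi\neq0$. If $|\xi|\geq2$, then \eqref{one} gives the bound $\rho^3\leq\theta^2$. If $\xi=ke_x$, expand $Q_t\chi_\xi$ by \eqref{key} into terms of total weight $\rho$. If neither parent is frozen, a term with $j\notin\{0,k\}$ has two charged sites. If a parent is frozen, the term of the sum that gives it the whole charge is constant. In both cases \eqref{one} yields the bound $(\rho-\beta/q)\rho+(\beta/q)\rho^2=\theta^2$.

Next we show that a bounded number of steps removes almost all of the exponential size of $\|f_n\|$. Put $N=n+1$. Fix $u>1$ with $u\theta<\rho$. Then fix $\gamma\in(0,1)$ with $\gamma^{-\gamma}(1+q\gamma)\leq u^2$, and an integer $m$ with $\rho^{\gamma m}\leq q^{-1/2}$. The number of $\xi$ supported in $\Lambda_t$ with $|\xi|\leq\gamma N$ is at most
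\begin{equation*}
\sum_{\xi}\gamma^{|\xi|-\gamma N}\leq\gamma^{-\gamma N}(1+q\gamma)^N\leq u^{2N}.
\end{equation*}
By Cauchy--Schwarz and $|f_t|\leq1$, the sum of $|\hat f_t(\xi)|$ over these $\xi$ is at most $u^N$. So \eqref{one} gives
\begin{equation*}
\|f_{t-1}\|\leq u^N+\rho^{\gamma N}\|f_t\|.
\end{equation*}
Let $n>m$. Starting from $\|f_n\|\leq q^{N/2}$ and iterating $m$ times, we obtain $\|f_{n-m}\|\leq(m+1)u^N$. Applying \eqref{two} to the remaining steps gives $\|f_0\|\leq(m+1)u^N\theta^{n-m-1}$.

This bound is uniform in the conditioning, so twice it bounds $|P_z(Z_n\in F)-P_{z'}(Z_n\in F)|$. At most $(n+1)|A|$ initial sites can influence $Z_n$ on $A$. Changing them one at a time, we find
\begin{equation*}
d_n(A)\leq2(m+1)(n+1)|A|\,u^{n+1}\theta^{n-m-1}\qquad(n>m).
\end{equation*}
This proves the statement with any $\rho'\in(u\theta,\rho)$. $\Box$
\vspace{4mm}

B\'erard \cite[Theorem 1 and Corollary 1]{Berard} considers one-dimensional nearest-neighbor probabilistic automata in which some color has positive probability after every local configuration, and whose distance from equilibrium on $A$ is at most $a|A|e^{-bn}$ for some $a,b>0$. He shows that they admit a coupling from the past with exponential tails for the coalescence time, and that a bound of the same form holds for every sufficiently close transition kernel. Theorem 2(b) verifies his hypotheses.

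\begin{corollary}
For $2\leq q<\infty$ and $\delta,\epsilon>0$, the $Z_n$ process admits a coupling from the past whose coalescence time at a site has an exponential tail. It remains exponentially ergodic under all sufficiently small changes of its local transition probabilities.
\end{corollary}
\vspace{4mm}

\textbf{Proof of Theorem 3:}
The symmetries follow from uniqueness. From a deterministic initial row, the colors of row $n$ in $A$ and in $A'$ depend on disjoint sets of variables, so they are independent. The covariance under $\mu$ is therefore at most $d_n(A\cup A')+d_n(A)+d_n(A')$ in absolute value, and Theorem 2(b) applies.

Letting $n\to\infty$ in Lemma 1 gives
\begin{equation}\label{mu}
\int\chi_\xi\,d\mu=P_\xi(\xi_n=0\text{ for some }n).
\end{equation}
Summing over the finite histories that end at $0$ writes the right side as a power series in $(\alpha,\beta)$ with nonnegative coefficients. Its sum is a probability whenever $\alpha,\beta\geq0$ and $2\alpha+\beta\leq1$. Hence it is analytic on the complex domain $2|\alpha|+|\beta|<1$, which contains all the parameter values with $\delta\epsilon>0$. Cylinder probabilities are finite linear combinations of these series.

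As $\epsilon\downarrow0$ with $\delta$ fixed, $\alpha$ is constant and $\beta$ increases to $\delta$. By monotone convergence the limit $\nu_\delta$ exists and satisfies \eqref{mu} for the dual chain with $\epsilon=0$. $\Box$
\vspace{4mm}

To prove Theorem 4 we need two lemmas on the dual chain. From now on $q\geq3$, $\delta>0$ and $\epsilon=0$. The chain never reaches $\dagger$, and the total charge $\sum_x\xi(x)$ is conserved. A configuration supported in $[a,b]$ is supported in $[a,b+1]$ one step later. We call $\xi$ \emph{single} if $|\xi|=1$, and by the diameter of $\xi$ we mean that of its support.

By \eqref{step}, the partial sums $w(x)=\sum_{y\leq x}\xi(y)$ evolve by $w'(x)=w(x-1)+J(x)$. This is the color rule again, with parents $x-1$ and $x$, so it is invariant under all permutations of $\mathbb{Z}_q$. The support of $\xi$ is the set of color boundaries of $w$. It follows that, for the chain started from $ke_0$, the law of the sequence of supports does not depend on $k\neq0$. Let $\tau$ be the first time $n\geq1$ at which this chain is single.

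\begin{lemma}
$E\tau=\infty$.
\end{lemma}

\textbf{Proof of Lemma 2:}
Suppose that $\bar\tau=E\tau<\infty$. We will couple two chains, started from different sites, so that they meet in finite expected time. This will contradict the fact that neither has a drift.

Start $\xi^1$ from $e_0$ and $\xi^2$ from $e_1$, and let them use the same arrows. At a double arrow where their charges are $k_1$ and $k_2$, take independent uniform $U,U'\in\mathbb{Z}_q$ and set
\begin{equation*}
(J^1,J^2)=\begin{cases}
(0,0)&\text{if }k_1=k_2=0,\\
(U,0)&\text{if }k_1\neq0,\ k_2=0,\\
(0,U)&\text{if }k_1=0,\ k_2\neq0,\\
(U,-U)&\text{if }k_1=-k_2\neq0,\\
(U,U')&\text{otherwise.}
\end{cases}
\end{equation*}
Then $J^1+J^2$ is zero if $k_1+k_2=0$, and is uniform otherwise. So each of $\xi^1$, $\xi^2$ and $\xi^3=\xi^1+\xi^2$ is a copy of the dual chain with respect to the joint filtration $(\mathcal{F}_n)$. Let $\sigma$ be the first time at which $\xi^1$ and $\xi^2$ are equal and single. We first show that $E\sigma<\infty$.

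Let $h(\zeta)$ be the expected time to reach a single state from $\zeta$, with $h=0$ on single states. Since $\bar\tau<\infty$, $h$ is finite on every state accessible from a single state. This includes $\xi^3_0=e_0+e_1$, which is accessible from $2e_0$. Here we use $\delta>0$ and the fact that $2\neq0$ in $\mathbb{Z}_q$. For $i=1,2,3$,
\begin{equation}\label{drift}
E[h(\xi^i_{n+1})\mid\mathcal{F}_n]=h(\xi^i_n)-1+\bar\tau\,1_{\{\xi^i_n\text{ is single}\}}.
\end{equation}

Divide time into blocks $[lm,(l+1)m)$, $l\geq0$. Let $N^i_l$ be the number of times in block $l$ at which $\xi^i$ is single, and let $G_l$ be the event that $N^1_l,N^2_l,N^3_l$ are all positive. Given $\mathcal{F}_{lm}$, each $N^i_l$ is stochastically dominated by $N^1_0$, which counts the renewals in $[0,m)$ of a renewal process with increments distributed as $\tau$. By the law of large numbers and bounded convergence we may fix $m$ so that $\bar\tau E(N^1_0-m/\bar\tau)^+\leq m/6$. Off $G_l$ one of the three counts vanishes, so
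\begin{equation*}
\sum_iN^i_l\leq3m\,1_{G_l}+\frac{2m}{\bar\tau}+\sum_i\Bigl(N^i_l-\frac{m}{\bar\tau}\Bigr)^+ .
\end{equation*}
Put $H_n=\sum_ih(\xi^i_n)$. Summing \eqref{drift} over a block now gives
\begin{equation*}
E[H_{(l+1)m}-H_{lm}\mid\mathcal{F}_{lm}]\leq-\frac m2+3m\bar\tau\,P(G_l\mid\mathcal{F}_{lm}).
\end{equation*}
Multiply by $1_{\{\sigma>lm\}}$, take expectations and sum over $l$. The partial sums on the left telescope and are at least $-H_0$. Hence
\begin{equation}\label{sum}
\frac m2\sum_lP(\sigma>lm)\leq H_0+3m\bar\tau\sum_lP(\sigma>lm,\ G_l).
\end{equation}

On $G_l$ all three configurations have diameter at most $m$ at time $(l+1)m$. The supports of $\xi^1$ and $\xi^2$ either intersect, or have as their union the support of $\xi^3$. In both cases their union has diameter at most $2m$. A site passes both of its charges entirely to a prescribed parent with probability at least $\delta/q^2$. If the leftmost site of the union chooses its right parent and all the others choose their left parents, then the diameter of the union, if positive, decreases. So with conditional probability at least $c=(\delta/q^2)^{2m(2m+1)}$ the union shrinks to one site within $2m$ more steps. At that time $\xi^1=\xi^2$, since both have total charge $1$. Thus
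\begin{equation*}
P(\sigma>lm,\ G_l)\leq c^{-1}P(lm<\sigma\leq(l+3)m).
\end{equation*}
The last sum in \eqref{sum} is at most $3/c$, and so $E\sigma<\infty$.

Assign to site $x$ at dual time $n$ the position $2x-n$. In these coordinates charges move by $\pm1$, and the chain is symmetric under reflection. Let $0=s_0<s_1<\cdots$ be the times at which $\xi^1$ is single, and let $\Delta_j$ be the change in its position from $s_j$ to $s_{j+1}$. Given $\mathcal{F}_{s_j}$, the variable $\Delta_j$ is symmetric, and $|\Delta_j|\leq s_{j+1}-s_j$ has mean at most $\bar\tau$. The position of $\xi^1_\sigma$ is $\sum_j\Delta_j1_{\{s_j<\sigma\}}$. Since $\sum_jP(s_j<\sigma)\leq E\sigma<\infty$, we may take expectations term by term, and the mean position is $0$. In the same way the position of $\xi^2_\sigma$ has mean $2$. This is impossible, because $\xi^1_\sigma=\xi^2_\sigma$. $\Box$
\vspace{4mm}

The next lemma is the counterpart of the ``extinction versus unbounded growth'' property in \cite{SS}.

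\begin{lemma}
For every $\zeta$ and $K\geq1$, $\;P_\zeta(0<|\xi_n|\leq K)\to0$ as $n\to\infty$.
\end{lemma}

\textbf{Proof of Lemma 3:}
Let $S(k,D)$ be the set of nonzero configurations whose support can be covered by $k$ intervals of diameter at most $D$. In particular $S(0,D)=\emptyset$. Every state leads with positive probability to $0$ or to a single state, by the shrinking moves used above. By Lemma 2, no nonzero state is therefore positive recurrent for the chain taken modulo translations. Since $S(1,D)$ is finite modulo translations,
\begin{equation}\label{null}
P_\zeta(\xi_n\in S(1,D))\to0\qquad\text{for all }\zeta\text{ and }D.
\end{equation}

For a set $B$ of states let $\phi_T(B)=\sup_\zeta\sum_{t<T}P_\zeta(\xi_t\in B)$. By the strong Markov property the supremum may be restricted to $\zeta\in B$. Since $\phi_T(B)$ is subadditive in $T$, the limit $\phi(B)=\lim_T\phi_T(B)/T$ exists and equals $\inf_T\phi_T(B)/T$. Clearly $\phi$ is monotone and finitely subadditive in $B$.

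We show by induction on $k$ that $\phi(S(k,D))=0$ for all $D$. The case $k=0$ is trivial. Let $k\geq1$ and $\eta>0$. By \eqref{null} there is $T$ with $\phi_T(S(1,D))\leq\eta T$. Put $R=3D+T$ and $B=S(k,D)\setminus S(k-1,R)$. A state $\zeta\in B$ consists of $k$ nonzero pieces, each of diameter at most $D$, at mutual distances greater than $D+T$. Up to time $T$ these pieces evolve as independent copies of the chain, keep diameter at most $R$, and remain more than $D$ apart.

Suppose that $\xi_t\in B$ for some $t<T$. Then no piece has vanished by time $t$. No interval of diameter $D$ meets two pieces, so each piece is covered by just one of the $k$ intervals. In particular the first piece lies in $S(1,D)$ at time $t$. This shows that $\phi_T(B)\leq\eta T$. Hence $\phi(S(k,D))\leq\eta+\phi(S(k-1,R))=\eta$, which completes the induction.

It remains to remove the time average. Let $S=S(K,0)=\{\xi:0<|\xi|\leq K\}$ and $a_n=P_\zeta(\xi_n\in S)$. We have $\sum_{t<T}a_{n+t}\leq\phi_T(S)=o(T)$ uniformly in $n$, so it suffices to show that $a_{n+1}-a_n\to0$.

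Each state of $S$ is unchanged in one step with probability at least $p=(\delta/q)^K$. Remove this much holding probability from the transition kernel on $S$ and renormalize. The original chain is recovered from the resulting skeleton chain by inserting i.i.d.\ geometric delays $g_1,g_2,\ldots$ at its successive visits to $S$. Build two copies $\xi$ and $\xi'$ from the same skeleton. Take their delays independent until $\sum_{j\leq l}(g'_j-g_j)=1$, and equal afterwards. This happens almost surely for some $l$, since the sum is an irreducible mean zero random walk on $\mathbb{Z}$.

If the skeleton visits $S$ infinitely often, then $\xi'_{n+1}=\xi_n$ for all large $n$. Otherwise both copies eventually stay outside $S$. In either case $1_S(\xi'_{n+1})-1_S(\xi_n)\to0$, and taking expectations finishes the proof. $\Box$
\vspace{4mm}

\textbf{Proof of Theorem 4:}
Fix $\eta>0$. By \eqref{initial} choose $t$ so that, for every $x$, $Z_0$ is constant on $[x,x+t+1]$ with probability at most $\eta$. Put $\psi(\zeta)=E\,\chi_\zeta(Z_{t+1})$. We first show that $|\psi(\zeta)|\leq3\eta$ whenever $|\zeta|$ exceeds some $K$.

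If $a\neq b$, the expression \eqref{key} has modulus at most $1-\delta$. Writing $I_x$ for the indicator of $\{Z_t(x)\neq Z_t(x+1)\}$, we get
\begin{equation*}
|\psi(\zeta)|\leq E\prod_{x:\,\zeta(x)\neq0}(1-\delta I_x).
\end{equation*}
Call $x$ good if $Z_0$ is not constant on $[x,x+t+1]$. A site takes the color of a prescribed parent with probability at least $\delta/q$. So a disagreeing pair of adjacent sites is reproduced in the next row, in the same place or one step to the left as we choose, with probability at least $(\delta/q)^2$. For good $x$ it follows that $E[I_x\mid Z_0]\geq c$, where $c=(\delta/q)^{2t}$.

Choose $M\geq|\zeta|/(t+1)$ sites of the support of $\zeta$ that are congruent modulo $t+1$. Their indicators $I_x$ are independent given $Z_0$. By Markov's inequality, with probability at least $1-2\eta$ at least half of these sites are good. Hence $|\psi(\zeta)|\leq2\eta+(1-c\delta)^{M/2}$, which is at most $3\eta$ for large $|\zeta|$.

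By Lemma 1, $E\,\chi_\xi(Z_{n+t+1})=E_\xi\,\psi(\xi_n)$. Since $\psi(0)=1$ and $|\psi|\leq1$,
\begin{equation*}
|E\,\chi_\xi(Z_{n+t+1})-P_\xi(\xi_n=0)|\leq P_\xi(0<|\xi_n|\leq K)+3\eta .
\end{equation*}
Let $n\to\infty$, using Lemma 3, and then let $\eta\to0$. By \eqref{mu} for $\nu_\delta$ we obtain $E\,\chi_\xi(Z_n)\to\int\chi_\xi\,d\nu_\delta$ for every $\xi$. So $Z_n$ converges in distribution to $\nu_\delta$, and $\nu_\delta$ is invariant.

Finally, every translation invariant distribution is a mixture of point masses at constant configurations and a translation invariant distribution that gives them no mass. The former are fixed by the dynamics. The latter satisfies \eqref{initial}, and so converges to $\nu_\delta$. An invariant distribution equals its own limit, which proves the last assertion. $\Box$
\vspace{4mm}

\textbf{Remark:}
The distribution $\nu_\delta$ need not be a mixture of constants. Call a vertex \emph{active} if its parents disagree. Call site $x$ of row $n$ \emph{open} if it has a double arrow and its $Y$ value differs from those of sites $x\pm1$ and from $Z_{n-1}(x-1),\dots,Z_{n-1}(x+2)$. Both children of an open active vertex are active. Given the earlier rows, the open sites of a row form a $2$-dependent field of density at least $\delta(1-6/q)$. By \cite{LSS}, a $2$-dependent field of density close enough to $1$ dominates an independent field of any prescribed density less than $1$. So for $q$ large and $\delta$ close to $1$ the open sites dominate supercritical oriented site percolation. Starting from a row in which all adjacent colors differ, the probability of being active stays bounded below, and Theorem 4 gives $\nu_\delta(z(0)\neq z(1))>0$.

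\begin{thebibliography}{99}

\bibitem{Berard} J. B\'erard. Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata. arXiv:2106.07219.

\bibitem{BDD} M. Bramson, W.-D. Ding and R. Durrett. Annihilating branching processes. \emph{Stochastic Process. Appl.} 37 (1991), 1--17.

\bibitem{CD} J.T. Cox and R. Durrett. Nonlinear voter models. In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 189--201.

\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103 (2001), 45--267.

\bibitem{GM} M. G{\l}uchowski and G. Menz. Ergodicity without monotonicity: patch-positive spin systems. arXiv:2611.17861.

\bibitem{Griffeath} D. Griffeath. \emph{Additive and Cancellative Interacting Particle Systems}. Lecture Notes in Math. 724, Springer, 1979.

\bibitem{HHS} H. Ha, D.A. Huse and R. Samajdar. Absorbing state transitions with discrete symmetries. arXiv:2502.08702.

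\bibitem{HS} R. Holley and D. Stroock. Dual processes and their application to infinite interacting systems. \emph{Adv. Math.} 32 (1979), 149--174.

\bibitem{LSS} T.M. Liggett, R.H. Schonmann and A.M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{MST} I. Marcovici, M. Sablik and S. Taati. Ergodicity of some classes of cellular automata subject to noise. arXiv:1712.05500.

\bibitem{MT} I. Marcovici and S. Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904.

\bibitem{MNR} Y. Mohylevskyy, C.M. Newman and K. Ravishankar. Ergodicity and percolation for variants of one-dimensional voter models. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 485--504. arXiv:1112.1893.

\bibitem{NRS} C.M. Newman, K. Ravishankar and E. Schertzer. Perturbations of the voter model in one-dimension. arXiv:1607.06058.

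\bibitem{SS} A. Sturm and J.M. Swart. Voter models with heterozygosity selection. \emph{Ann. Appl. Probab.} 18 (2008), 59--99.

\end{thebibliography}

\end{document}
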